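\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{cor}[theorem]{\sc Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PW}{\mathrm{PW}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Local radius theorems on Damek-Ricci spaces]{Local two-radius and
many-radius theorems on Damek-Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp local form of the two-radius theorems in Damek-Ricci
spaces. For any finite number of radii we determine the critical radius
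of the domain. It is computed by a subtractive algorithm and depends on
the parity of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A continuous function on $\R^n$ is not determined by its integrals over
all balls of one radius. Two radii $r_1,r_2$ suffice precisely when two
associated Bessel functions have no common zero, see \cite{Za-72}. This
was extended to rank one symmetric spaces in \cite{BZ-80}, and by
Peyerimhoff and Samiou to Damek-Ricci spaces \cite[Theorems 1 and
2]{PS-10} and to non-compact harmonic manifolds \cite{PS-15}. These
results use balls centered at all points of the space.

Berenstein and Gay \cite{BG-86} showed that in $\R^n$ one only needs the
balls inside a fixed ball of radius $R>r_1+r_2$. Volchkov settled the
cases $R\le r_1+r_2$ in $\R^n$ \cite{Vo-95} and obtained the same
complete picture in non-compact rank one symmetric spaces \cite{Vo-07}.
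His proofs use expansions in spherical harmonics under the isotropy
group, which are not available in a non-symmetric Damek-Ricci space.
For radii $r_1<\dots<r_k$ without a common zero, the local results known
to us (see \cite{VV-08,VV-09}) require $R\ge r_1+r_k$, or $R\ge r_i+r_j$
for a pair which already has no common zero.

In this paper we prove the complete local two-radius theorem in
Damek-Ricci spaces, and we find the exact critical value of $R$ for any
number of radii. For $k\ge3$ this appears to be new even in $\R^n$.

We need some notation. Let $X=X^{(p,q)}$ be a Damek-Ricci space of
dimension $n=p+q+1$, with $p$ even and $q\ge1$, normalized as in
\cite{PS-10,Rou-03}. We admit the real hyperbolic spaces ($p=0$), and
also $X=\R^n$, $n\ge2$. The spherical functions of $X^{(p,q)}$ are
\[
\varphi_\lambda^{(p,q)}(r)={}_2F_1(\rho-i\lambda,\rho+i\lambda;n/2;
-\sinh^2(r/2)),\qquad \rho=\tfrac p4+\tfrac q2 .
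\]
We treat spheres and balls together. Put
\begin{align*}
N&=n, & F(\lambda,r)&=\varphi_\lambda^{(p,q)}(r) &&\text{for spheres},\\
N&=n+2, & F(\lambda,r)&=\varphi_\lambda^{(p,q+2)}(r) &&\text{for balls}.
\end{align*}
In $\R^n$ we take $\rho=0$ and
$F(\lambda,r)=\Gamma(N/2)(\lambda r/2)^{1-N/2}J_{N/2-1}(\lambda r)$.
Let $|x|$ be the distance of $x$ from a base point $o$ and
$B_R=\{|x|<R\}$. Fix radii
\[ 0<r_1<\dots<r_k<R,\qquad k\ge2, \]
and write $F_j=F(\cdot,r_j)$. We denote by $\V_R$ the space of all
$f\in C(B_R)$ whose integral over the sphere (respectively, ball) of
radius $r_j$ around $x$ vanishes for all $j$ and all $|x|<R-r_j$. If the
$F_j$ have a common zero, the corresponding spherical function lies in
$\V_R$ for every $R$, so this case must be excluded.

\begin{theorem}\label{main1}
Let $k=2$ and assume that $F_1,F_2$ have no common zero.
\begin{itemize}
\item[a)] If $R>r_1+r_2$, then $\V_R=\{0\}$.
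\item[b)] If $R<r_1+r_2$, then $\V_R$ contains a non-zero smooth radial
function.
\item[c)] If $R=r_1+r_2$, then $\V_R$ contains no non-zero smooth
function. If there are $c,M>0$ with
\begin{equation}\label{dioph}
|F_2(\lambda)|\ge c|\lambda|^{-M}\quad\text{whenever }F_1(\lambda)=0,
\end{equation}
then $\V_R$ contains a non-zero function of class $C^l$ for every finite
$l$. Otherwise $\V_R=\{0\}$.
\end{itemize}
\end{theorem}

Theorems 1 and 2 of \cite{PS-10} follow by letting $R\to\infty$.

For more radii we use the following algorithm. Start with the points
$0,r_1,\dots,r_k$. If the current points are
$\sigma_0\le\sigma_1\le\dots\le\sigma_k$, replace $\sigma_0$ by its
mirror image $2\sigma_1-\sigma_0$, reorder, and repeat. Each $\sigma_j$
converges (see Section \ref{algo}), and we put
\[
\sigma^-(r_1,\dots,r_k)=\lim\sigma_2,\qquad
\sigma^+(r_1,\dots,r_k)=\lim\sigma_k .
\]
This also makes sense for lists with repeated entries. The {\em critical
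radius} $R_*$ is $\sigma^+(r_1,\dots,r_k)$ if $n$ is odd. If $n$ is
even, $R_*$ is the largest of the numbers
\[
\sigma^-(r_1,\dots,r_k)\qquad\text{and}\qquad
\sigma^-(r_1,\dots,r_{i-1},r_i,r_i),\quad 1\le i\le k-2 .
\]

\begin{theorem}\label{main2}
Assume that $F_1,\dots,F_k$ have no common zero. If $N=3$, i.e., for
spheres in Euclidean or hyperbolic $3$-space, assume also that the radii
are linearly independent over $\mathbb Q$.
\begin{itemize}
\item[a)] If $R>R_*$, then $\V_R=\{0\}$.
\item[b)] If $R<R_*$, then $\V_R$ contains a non-zero smooth radial
function.
\end{itemize}
\end{theorem}

For the radii $4,7,8$ the algorithm runs through
\[ (0,4,7,8)\to(4,7,8,8)\to(7,8,8,10)\to(8,8,9,10). \]
Thus $R_*=9$ in even and $R_*=10$ in odd dimensions, while any two of
these radii require $R\ge11$. The extra assumption for $N=3$ cannot be
omitted: there $F_j$ is a multiple of $\sin(\lambda r_j)/\lambda$, so
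for $r_1+r_3=2r_2$ the third condition follows from the first two. We do
not decide the borderline case $R=R_*$ for $k\ge3$.

The algorithm is a form of the fully subtractive algorithm. It is known
to govern the theorem of Fine and Wilf on words with several periods
\cite{CMR-99,TZ-03} and the connectedness of discrete hyperplanes
\cite{BJJP-13,DPV-14}, and the graph reduction in Lemma \ref{graph} is
of the kind used there. The quantity $\sigma^-$ enters in even
dimensions because the outgoing part of a spherical function then
contains a transcendental factor. As a result, a single relation
between the given conditions produces further ones.

Section \ref{prelim} collects what we need about spherical functions and
the algorithm. In Section \ref{abel} the Abel transform turns the problem
into a system of convolution equations on an interval. We prove
uniqueness for this system in Section \ref{unique} and construct
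solutions in Section \ref{exist}. The theorems are deduced in Section
\ref{appl}.

\section{Preliminaries}\label{prelim}

\subsection{Fourier transforms on the line}

Let $\hat u(\lambda)=\langle u,e^{i\lambda t}\rangle$, and let $G(D)u$
be the distribution with transform $G\hat u$. The space of transforms of
distributions supported in $[-s,s]$ is denoted by $\PW_s$. We write
$\Pi=\{\re\lambda\ge C\}$, with $C$ sufficiently large. Convergence of
the logarithmic integral gives the following classical fact.

\begin{itemize}
\item[(U)] A polynomially bounded holomorphic function on $\Pi$ which
decays exponentially along one half of the boundary line is zero.
\end{itemize}

\begin{lemma}\label{division}
Let $G\in\PW_s$ satisfy $|G(\lambda)|\ge c|\lambda|^{-M}e^{s|\im\lambda|}$
for large $|\im\lambda|$. Let $v\in\E'(\R)$ with $G(D)v=0$ on $(-b,b)$,
and let $E^+,E^-$ be the transforms of the parts of $G(D)v$ to the right
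and to the left of this interval. If $\psi\in\PW_\epsilon$ and
$\psi E^+/G$ is entire, then $\psi(D)v=0$ for $|t|<b+s-\epsilon$.
\end{lemma}

\begin{proof}
Both terms in $\psi\hat v=\psi E^+/G+\psi E^-/G$ are entire, hence of
exponential type. We estimate them by the lower bound for $G$, and by
Phragm\'en-Lindel\"of in the remaining horizontal strip. By the
Paley-Wiener theorem they are transforms of distributions supported in
$t\ge b+s-\epsilon$ and $t\le-(b+s-\epsilon)$, respectively.
\end{proof}

\subsection{Spherical functions}

In the case of balls, $q$ is replaced by $q+2$ in this subsection and
the next. Let $\nu=(N-1)/2$, and let
$A(r)=(2\sinh\frac r2)^{p+q}(2\cosh\frac r2)^q$, or $A(r)=r^{N-1}$ in
the Euclidean case. Multiplication by $A^{1/2}$ turns the radial
eigenvalue equation for $F(\lambda,\cdot)$ into
\begin{equation}\label{ode}
g''=(V-\lambda^2)g,\qquad
V=\frac{\nu(\nu-1)}{4\sinh^2(r/2)}-\frac{q(q-2)}{16\cosh^2(r/2)},
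\end{equation}
with $V=\nu(\nu-1)/r^2$ in the Euclidean case. We recall some standard
facts, see \cite{Ko-84,ADY-96,Ol-74}. The functions $F_j$ and
$\dot F_j:=\partial_rF(\cdot,r_j)$ are even and lie in $\PW_{r_j}$. The
zeros of $F_j$ are real, simple and non-zero, and
\begin{equation}\label{asym}
F_j(\lambda)=c_j\lambda^{-\nu}\Big(\cos(\lambda r_j-\tfrac{\nu\pi}2)
+O\big(|\lambda|^{-1}e^{r_j|\im\lambda|}\big)\Big),\qquad c_j>0,
\end{equation}
for $\re\lambda\ge0$, $|\lambda|\ge1$. For $i<j$, every solution $v$ of
the radial eigenvalue equation satisfies
\begin{equation}\label{transfer}
v(r_j)=C_{ij}(\lambda)v(r_i)+S_{ij}(\lambda)v'(r_i)
\end{equation}
with even functions $C_{ij},S_{ij}\in\PW_{r_j-r_i}$. The function
$S_{ij}$ obeys \eqref{asym} with $1$ and $r_j-r_i$ in place of $\nu$ and
$r_j$. In particular, its large zeros are real and simple.

We split $F=F^++F^-$. In $\R^n$ this is the splitting
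$J=\frac12H^{(1)}+\frac12H^{(2)}$ into Hankel functions. Otherwise
$F^\pm=\mathbf c(\pm\lambda)\Phi_{\pm\lambda}$, where
$\Phi_\lambda(r)\sim e^{(i\lambda-\rho)r}$ is the Harish-Chandra
solution and
\[
\mathbf c(\lambda)=\mathrm{const}\cdot
\frac{\Gamma(i\lambda)\,\Gamma(i\lambda+\frac12)}
{\Gamma(i\lambda+\rho)\,\Gamma(i\lambda+\frac p4+\frac12)} .
\]
For $\lambda>0$ the solutions $F^\pm$ are linearly independent and
complex conjugate. We put
\[
z_j=-\frac{F_j^+}{F_j^-},\qquad y_j=\frac{F_j^-}{F_j}=\frac1{1-z_j}.
\]

If $N$ is odd, $1/\mathbf c$ is a polynomial. In this case $F^\pm$ is a
rational function of $\lambda$ times
$(d/d\cosh r)^{q/2}(d/d\cosh\frac r2)^{p/2}e^{\pm i\lambda r}$, or times
$(d/d(r^2))^\nu e^{\pm i\lambda r}$ in $\R^n$. So
$e^{\mp i\lambda r}F^\pm$ is rational in $\lambda$, with a denominator
independent of $r$. If $N$ is even, $\mathbf c$ is a rational function
times $(\Gamma(i\lambda)/\Gamma(i\lambda+\frac12))^\kappa$ with
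$\kappa=\pm1$. By the reflection formula,
\begin{equation}\label{cc}
\varpi(\lambda):=\mathbf c(\lambda)\mathbf c(-\lambda)
=(\text{rational function})\cdot(\coth\pi\lambda)^\kappa .
\end{equation}
For odd $N$ and in $\R^n$ we put $\kappa=0$.

Call a holomorphic function $g$ on $\Pi$ a {\em Gevrey function} if there
are constants $g_l$ and $B$ with
\[
\Big|g(\lambda)-\sum_{l<M}g_l\lambda^{-l}\Big|\le
B^{M+1}M!\,|\lambda|^{-M}
\]
for all $M\ge0$ and all $\lambda\in\Pi$ with $\arg\lambda\ge-\pi/4$.
This class is closed under products and under reciprocals of functions
bounded away from zero. If all $g_l$ vanish, then $g$ decays
exponentially in this region.

\begin{lemma}\label{symbols}
On $\Pi$, the functions $\lambda^\nu e^{\mp i\lambda r_j}F_j^\pm$ are
holomorphic, bounded and bounded away from zero, and
$\dot F_j^\pm=(\pm i\lambda+O(1))F_j^\pm$. Moreover,
$z_j=e^{2i\lambda r_j}(\coth\pi\lambda)^\kappa g_j$ with a Gevrey
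function $g_j$.
\end{lemma}

\begin{proof}
In $\R^n$ this follows from Hankel's expansions and their error bounds
\cite{Ol-74}. Otherwise $V=\sum_{l\ge1}V_le^{-lr}$ with $V_l=O(l)$, and
$A^{1/2}\Phi_\lambda=e^{i\lambda r}s(\lambda,r)$, where
\[
s=\sum_{m\ge0}s_m(\lambda)e^{-mr},\qquad s_0=1,\qquad
m(m-2i\lambda)s_m=\sum_{l=1}^mV_ls_{m-l}.
\]
Fix $0<\delta<r_1$. Choose $C$ so large that
$\eta=(2C)^{-1}\sum|V_l|e^{-\delta l}$ satisfies
$\eta\sum_{m\ge0}e^{(\delta-r_1)m}\le\frac12$. By induction,
$|s_m|\le\eta e^{\delta m}$ for $m\ge1$, provided
$|l-2i\lambda|\ge2C$ for $1\le l\le m$. Hence
\begin{equation}\label{jost}
|s(\lambda,r_j)-1|\le\tfrac12\qquad\text{if }|\re\lambda|\ge C
\text{ or }\im\lambda\ge C,
\end{equation}
and $\partial_rs$ is bounded there. The rational function $s_m$ is
bounded by $e^{\delta m}$ both for $|\lambda|\ge C+m$ and for
$|\re\lambda|\ge C$. By Cauchy's estimates, the remainder after $M$
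terms of its expansion at $\infty$ is at most
$3e^{\delta m}(2(C+m)/|\lambda|)^M$ for $|\re\lambda|\ge C$. Summing
over $m$, we see that $s(\pm\lambda,r_j)$ are Gevrey functions.

Stirling's formula and \eqref{cc} give
$|\mathbf c(\pm\lambda)|\asymp|\lambda|^{-\nu}$ on $\Pi$, and Stirling's
series shows that $\lambda^\nu\mathbf c(-\lambda)$ is a Gevrey function.
It remains to note that
\[
z_j=-e^{2i\lambda r_j}\,\varpi(\lambda)\,\mathbf c(-\lambda)^{-2}\,
s(\lambda,r_j)/s(-\lambda,r_j).\qedhere
\]
\end{proof}

\subsection{Independence of the functions $z_j$}

We also regard $z_j$ and $y_j=1/(1-z_j)$ as indeterminates. The {\em
height} of a monomial $z^\alpha$, $\alpha\in\Z^k$, is
$\alpha\cdot r=\sum\alpha_jr_j$. By Lemma \ref{symbols},
\begin{equation}\label{size}
|z^\alpha(\lambda)|\asymp e^{-2(\alpha\cdot r)\im\lambda}
\qquad\text{on }\Pi .
\end{equation}
We will use the derivation
\[
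\partial=\sum_j\frac{\partial}{\partial y_j}
=\sum_j(1-z_j)^2\frac{\partial}{\partial z_j}.
\]

\begin{lemma}\label{galois}
Let $N$ be even. Let $P$ be a polynomial in $y_1,\dots,y_k$ whose
coefficients are quotients of transforms of compactly supported
distributions. If $P(y(\lambda))\equiv0$, then
$(\partial P)(y(\lambda))\equiv0$.
\end{lemma}

\begin{proof}
In $\R^n$ the Bessel functions have integer order, so
$y_j+\frac i\pi\log\lambda$ is meromorphic on $\C$. Since $\log\lambda$
is transcendental over the meromorphic functions, we get
$P(y_1+s,\dots,y_k+s)\equiv0$ for all $s\in\C$, and the claim follows.

Otherwise, write $y_j=\varpi\eta_j$ with
$\eta_j=\Phi_{-\lambda}(r_j)/(\mathbf c(\lambda)F_j)$. By \eqref{jost},
$\eta_j$ is of bounded type in $\im\lambda<-C$, i.e., a quotient of
bounded holomorphic functions. So are the coefficients of $P$. The
function $\varpi$ is transcendental over this field. Indeed, in an
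algebraic equation with bounded coefficients, the leading coefficient
would vanish at the poles of $\varpi$, and by \eqref{cc} these violate
the Blaschke condition. Thus each homogeneous part of $P$ vanishes at
$y(\lambda)$, and so does $\sum y_j\,\partial P/\partial y_j$. The same
argument in $\im\lambda>C$, with
$1-y_j=\varpi\,\Phi_\lambda(r_j)/(\mathbf c(-\lambda)F_j)$, shows that
$\sum(1-y_j)\,\partial P/\partial y_j$ vanishes at $y(\lambda)$. We add
the two identities.
\end{proof}

Part a) below uses the idea of the exponential torus from differential
Galois theory.

\begin{prop}\label{indep}
\begin{itemize}
\item[a)] If $N$ is even, the functions $z_j(\lambda)$ are algebraically
independent over $\C$.
\item[b)] If $N$ is even, $\alpha\ne0$ and $\alpha\cdot r=0$, then
$z^\alpha-1\sim c\lambda^{-l}$ as $\lambda\to\infty$ in
$|\arg\lambda|\le\pi/4$, for some $c\ne0$ and $l\ge0$.
\item[c)] If $N\ge5$ is odd and $\alpha\neq0$, then
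$z^\alpha(\lambda)\not\equiv1$.
\end{itemize}
\end{prop}

\begin{proof}
a) Let $\mathcal I\subset\C[z]$ be the ideal of relations. If
$P\in\mathcal I$ and $P_h$ is its part of lowest height $h$, then
$e^{-2i\lambda h}P_h(z(\lambda))$ is bounded on $\Pi$ and decays
exponentially as $\im\lambda\to+\infty$, by \eqref{size}. So
$P_h\in\mathcal I$ by (U). Hence $\mathcal I$ is graded by height, and
stable under $L=\sum r_jz_j\,\partial/\partial z_j$. By Lemma
\ref{galois} it is stable under $\partial$. Now
$z_j^m\,\partial/\partial z_j$ is an eigenvector of $\mathrm{ad}\,L$
with eigenvalue $(m-1)r_j$. The radii are distinct, so the component of
$\partial$ for the eigenvalue $-r_j$ is $\partial/\partial z_j$. Thus
the proper ideal $\mathcal I$ is stable under all
$\partial/\partial z_j$, and must be zero.

b) We have $z^\alpha=(\coth\pi\lambda)^mg^\alpha$ with $m\in\Z$. The
claim follows unless the expansion of $g^\alpha-1$ is zero. In that
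case $g^\alpha\equiv1$ by (U). As $|z^\alpha|=1$ on the real axis, we
get $m=0$ and $z^\alpha\equiv1$, contradicting a).

c) Write $A^{1/2}F^+=\beta(\lambda)e^{i\lambda r}P(\lambda,r)$, where
$\beta$ is rational, $P$ is a polynomial in $\lambda$, and
$P(\lambda,\cdot)\not\equiv0$ for each $\lambda$. Then $\beta$ has no
zeros and $P(\lambda,r)$ is bounded as $r\to\infty$. In $\R^n$ this is
explicit, with $\beta=\lambda^{2-N}$. Otherwise
$P(\lambda,r)\to\mathbf c(\lambda)/\beta(\lambda)$ for real
$\lambda\ne0$, so the coefficients of $P$ converge and $\mathbf c/\beta$
is a polynomial, while $\mathbf c$ has no zeros. Since $F$ is entire,
$\beta(\lambda)$ and $\beta(-\lambda)$ have the same poles, with the same
orders. Therefore
\[ z_j=\pm e^{2i\lambda r_j}P(\lambda,r_j)/P(-\lambda,r_j). \]
The asymptotics for $\lambda\to+\infty$ show that the leading term of
$P(\cdot,r)$ is independent of $r$. Its degree is positive, for otherwise
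$e^{i\lambda r}$ would solve \eqref{ode}, whereas $V\not\equiv0$.

Consider the solution $g=e^{i\lambda r}P(\lambda,r)$ of \eqref{ode}, and
note that $V\ge0$. For real $\lambda\ne0$ it has no zero, being
independent of $\bar g$. For $\lambda=0$ it has no zero, by convexity
and boundedness. If $g$ had two zeros, or one zero and $\im\lambda>0$,
integration by parts between the zeros, or from the zero to $\infty$,
would give $\lambda^2\int|g|^2=\int(|g'|^2+V|g|^2)>0$. Then $\lambda$
would be real, which we have excluded. So the roots of the polynomials
$P(\cdot,r_j)$ lie in $\im\lambda<0$, and no root belongs to two radii.
Thus $z_j$ has a zero which is neither a zero nor a pole of any other
$z_i$.
\end{proof}

\begin{cor}\label{sparse}
Let $N$ be even, and let $(G_1,G_2)$ be $(F_i,F_j)$ with $i<j$, or
$(S_{ij},S_{il})$ with $i<j<l$. If $B$ is meromorphic and $G_1B$, $G_2B$
are entire, then for every $\epsilon>0$ there is a non-zero
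$\psi\in\PW_\epsilon$ such that $\psi B$ is entire.
\end{cor}

\begin{proof}
All but finitely many poles of $B$ are simple real common zeros of the
even functions $G_1,G_2$. The large positive common zeros satisfy
$\zeta_1=\zeta_2=1$, where $(\zeta_1,\zeta_2)$ is $(z_i,z_j)$ or
$(z_j/z_i,z_l/z_i)$. These are independent monomials of heights
$h_1,h_2>0$, and $(\arg\zeta_m)'\to2h_m$ along the real axis. Suppose
the gaps between consecutive common zeros have a finite limit point $g$.
Then $g>0$ and $h_1g,h_2g\in\pi\Z$, so $h_1/h_2$ is rational. Hence a
non-trivial monomial of height zero equals $1$ at arbitrarily large
points, contradicting Proposition \ref{indep} b).

So the common zeros $\lambda_m$ are finite in number, or their gaps tend
to infinity. By Ingham's inequality \cite{In-36}, exponentials whose
frequencies have gaps at least $2\pi/\epsilon$ form a Riesz sequence in
$L^2(-\epsilon,\epsilon)$. Thus some non-zero function in this space is
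orthogonal to all but finitely many $e^{i\lambda_mt}$. We multiply its
transform by a suitable polynomial.
\end{proof}

\subsection{The subtractive algorithm}\label{algo}

Here repeated radii are allowed. In a step of the algorithm no
$\sigma_j$ decreases, and $\sigma_1+\dots+\sigma_k-\sigma_0$ is
unchanged. So the points stay bounded and converge. Since $\sigma_1$
becomes the next $\sigma_0$, we have $\sigma_1-\sigma_0\to0$. In
particular,
\begin{equation}\label{two}
\sigma^-(r_1,r_2)=\sigma^+(r_1,r_2)=r_1+r_2 .
\end{equation}

Let $\Lambda=\C[z_1^{\pm1},\dots,z_k^{\pm1}]$. A {\em chain} is a vector
$b=(b_1,\dots,b_k)$ with $b_j\in(1-z_j)\Lambda$. We view
$(1-z_j)z^\alpha$, placed in the $j$-th entry, as the edge of $\Z^k$ from
$\alpha$ to $\alpha+e_j$. The {\em boundary} of $b$ is $\sum b_j$, and
$b$ is a {\em cycle} if its boundary is zero. The heights of $b$ are
those of the monomials occurring in its entries. The smallest and the
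largest are denoted by $h_-(b)$ and $h_+(b)$, and their difference is the
{\em width} of $b$. Note that $h_\pm(Qb)=h_\pm(Q)+h_\pm(b)$ for
$0\ne Q\in\Lambda$.

\begin{lemma}\label{bases}
At each stage of the algorithm there are a basis $\zeta_1,\dots,\zeta_k$
of the group of monomials and a $\Lambda$-basis $\gamma_1,\dots,\gamma_k$
of the chains with the following properties: $\zeta_j$ has height
$\sigma_j-\sigma_0$, and $\gamma_j$ has boundary $1-\zeta_j$ and heights
in $[0,\sigma_j]$. Consequently, for $j\ge2$,
\begin{equation}\label{comm}
(1-\zeta_j)\gamma_1-(1-\zeta_1)\gamma_j
\end{equation}
is a non-zero cycle of width at most $\sigma_j+\sigma_1-\sigma_0$.
\end{lemma}

\begin{proof}
Start with $\zeta_j=z_j$ and the edges from $0$ to $e_j$. In each step
keep $\zeta_1,\gamma_1$. For $j\ge2$, replace $\zeta_j$ by
$\zeta_j/\zeta_1$ and $\gamma_j$ by $\gamma_j-(\zeta_j/\zeta_1)\gamma_1$.
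Then reorder.
\end{proof}

Let $\Gr(h,R)$ be the subgraph of $\Z^k$ spanned by the vertices of
height in $[h,h+R]$. Monomials of height zero act on it by translation.

\begin{lemma}\label{graph}
Let $R>r_k$.
\begin{itemize}
\item[a)] If $R<\sigma^+$, then some $\Gr(h,R)$ has a finite component
containing a vertex of height in $(h,h+R)$.
\item[b)] If $R<\sigma^-$, then every $\Gr(h,R)$ is a forest. If infinite
components occur, there is a monomial $\zeta\ne1$ of height zero,
independent of $h$, such that each of them has stabilizer $\zeta^\Z$ and
is finite modulo $\zeta^\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
To each stage attach the graph whose vertices are the monomials $m$ of
height in $[h,h+R-\sigma_0]$, with edges from $m$ to $m\zeta_j$. At the
start this is $\Gr(h,R)$. Suppose $\sigma_0<\sigma_1\le R$. Slide the
upper end of every edge $\{m,m\zeta_j\}$, $j\ge2$, down along the edge
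$\{m\zeta_j/\zeta_1,m\zeta_j\}$. This changes neither the vertex sets of
the components nor the property of being a forest. Now each vertex $m$ of
height greater than $h+R-\sigma_1$ is isolated or is a leaf attached to
$m/\zeta_1$. Deleting these vertices gives the graph of the next stage.
The isolated ones are those with height in
$(h+R-\sigma_1,\,h+\sigma_1-\sigma_0)$.

If $R<\sigma^+$, the first step which produces a point beyond $R$ has
$\sigma_1\le R<2\sigma_1-\sigma_0$. For suitable $h$ it yields an
isolated vertex, and hence a finite component of $\Gr(h,R)$. This proves
a). If $R<\sigma^-$, stop at the first stage with $\sigma_2>R$. Its graph
has only edges $\{m,m\zeta_1\}$. The components are finite paths if
$\sigma_1>\sigma_0$, and lines $m\zeta_1^\Z$ if $\sigma_1=\sigma_0$.
Reversing the finitely many steps gives b), with $\zeta=\zeta_1$.
\end{proof}

\section{The Abel transform on a ball}\label{abel}

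We use the following properties of the Abel transform $\A$, see
\cite{ADY-96,Rou-03,PS-10}. It is a bijection from the radial test
functions supported in $B_s$ onto the even test functions supported in
$(-s,s)$. It preserves convolutions, and $\widehat{\A K}$ is the
spherical transform of $K$. Its dual $a$ maps even smooth functions $u$
to radial smooth functions, and $au$ vanishes on $B_s$ if and only if $u$
vanishes on $(-s,s)$.

Let $T_j$ be the measure of integration over the sphere (or ball) of
radius $r_j$ around $o$. After multiplication by a positive constant its
spherical transform is $F_j$, and by \cite[Sections 3 and 5]{PS-10}
\begin{equation}\label{inter}
(au)*T_j=a(F_j(D)u).
\end{equation}
This leads to the system
\begin{equation}\label{system}
F_j(D)u=0\quad\text{on }I_j:=(-(R-r_j),R-r_j),\qquad j=1,\dots,k.
\end{equation}

For $f\in\V_R$ we define a distribution $w$ on the cone $|t|+|x|<R$ by
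\[
\langle w(\cdot,x),\chi\rangle=(f*\A^{-1}\chi_0)(x),
\]
where $\chi_0$ is the even part of the test function $\chi$. It depends
smoothly on $x$. Comparing spherical transforms, we obtain
\begin{equation}\label{wave}
\partial_t^2w=(\Delta+\rho^2)w,\qquad
F_j(D)w=0\quad\text{for }|t|+|x|<R-r_j .
\end{equation}
If $f$ is smooth, $w$ is the smooth solution of this wave equation with
Cauchy data $(f,0)$.

\begin{lemma}\label{holmgren}
If $w=0$ on $(-s,s)\times B_\delta$, where $\delta>0$ and
$s+\delta\le R$, then $f=0$ on $B_s$.
\end{lemma}

\begin{proof}
For $0<\eta<s'<s$ and $0<\vartheta\le1$, consider the compact
hypersurfaces $|x|=\vartheta(s'-\sqrt{t^2+\eta^2})$. They are smooth and
non-characteristic away from $x=o$, and they lie in
$(-s,s)\times B_\delta$ for small $\vartheta$. The metric is real
analytic, so by Holmgren's theorem \cite[Theorem 8.6.5]{Ho-83} the
vanishing of $w$ propagates across them. Hence $w=0$ for $|t|+|x|<s$.
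Thus $f*K=0$ on $B_{s-\epsilon}$ for all radial test functions $K$
supported in $B_\epsilon$, and a Dirac sequence gives the claim.
\end{proof}

\section{Spectral analysis on an interval}\label{unique}

Let $u\in\E'(\R)$ solve \eqref{system}. Write $F_j\hat u=E_j^++E_j^-$,
according to the parts of $F_j(D)u$ to the right and to the left of
$I_j$. As in the theory of mean periodic functions \cite{Ka-59}, we form
the Carleman transforms
\[ H_j=E_j^+/F_j . \]
The aim of this section is the following result.

\begin{prop}\label{uniqueness}
Under the assumptions of Theorem \ref{main2}, let $R>R_*$. Then
$H_1=\dots=H_k$, and $u=0$ on $(-R,R)$.
\end{prop}

The second assertion follows from the first: as the $F_j$ have no common
zero, $H_1$ is entire, and Lemma \ref{division} applies with $\psi=1$.

\subsection{Cycles of small width}

We write $b\cdot H=\sum b_j(z(\lambda))H_j(\lambda)$.

\begin{lemma}\label{thin}
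Let $b,b'$ be cycles with $b\cdot H=b'\cdot H$. Assume that the heights
of $b$ are at least $h$, those of $b'$ are at most $h'$, and $h'-h<R$.
Then $b\cdot H=0$. In particular, $b\cdot H=0$ for every cycle of width
less than $R$.
\end{lemma}

\begin{proof}
We have
\[
(1-z_j)H_j=\frac{E_j^+}{F_j^-},\qquad
(1-z_j)(H_j-\hat u)=z_j\,\frac{E_j^-}{F_j^+}.
\]
So $b\cdot H$ is holomorphic on $\Pi$. The following bounds hold up to
polynomial factors. For $\im\lambda\ge0$, the Paley-Wiener estimate and
Lemma \ref{symbols} bound $E_j^+/F_j^-$ by $e^{-R\im\lambda}$, and hence
$b\cdot H$ by $e^{-(R+2h)\im\lambda}$. For $\im\lambda\le0$ they bound
$E_j^-/F_j^+$ by $e^{-R|\im\lambda|}$. Since $\sum b_j'=0$, the second
identity bounds $b'\cdot H$ by $e^{-(R-2h')|\im\lambda|}$. Thus
$e^{-i(h+h')\lambda}\,b\cdot H$ is bounded by
$e^{-(R-h'+h)|\im\lambda|}$ on all of $\Pi$, and (U) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniqueness} for odd $N$]
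Choose a stage of the algorithm with $\sigma_k+\sigma_1-\sigma_0<R$. We
have $\zeta_1(\lambda)\not\equiv1$, by Proposition \ref{indep} c) if
$N\ge5$, and because $\zeta_1$ has non-zero height if $N=3$. Put
$H_0=(\gamma_1\cdot H)/(1-\zeta_1)$. Lemma \ref{thin}, applied to the
cycles \eqref{comm}, gives $\gamma_j\cdot H=(1-\zeta_j)H_0$ for all $j$.
Since the $\gamma_j$ form a basis, $b\cdot H=(\sum b_j)H_0$ for every
chain $b$. Taking single edges, we get $H_j=H_0$.
\end{proof}

\subsection{Even dimensions}

Let $N$ be even. By Proposition \ref{indep} a) we may identify
$\C(z)=\C(y)$ with a field of functions of $\lambda$. A {\em relation}
is a vector $b\in\C(y)^k$ with $\sum b_j=0$ and $b\cdot H=0$. The
relations form a vector space over $\C(y)$, which is stable under
$\partial$ by Lemma \ref{galois}. We first show that cycles coming from
$\partial$-invariant vectors are wide.

\begin{lemma}\label{wide}
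Let $b=(b_1,\dots,b_m,0,\dots,0)$ have coprime entries in $\C[y]$, with
$b_m\ne0$, $\sum b_j=0$ and $\partial b=0$. Assume that $b_1\neq0$ or
that $y_1$ occurs in $b$. Then some $\C(y)$-multiple $\tilde b$ of $b$ is
a cycle for which the $\tilde b_j/(1-z_j)$ are coprime in $\Lambda$. Its
width $d$ exceeds $r_m$, and one of the following holds:
\begin{itemize}
\item[(I)] $d\ge r_1+r_2$;
\item[(II)] $d\ge r_m+r_2-r_1$ and $\sum b_jy_j=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $m\ge2$. Let $\mu_i=\max_j\deg_{y_i}(y_jb_j)$, so that
$\mu_1\ge1$, and put $\tilde b=\prod(1-z_i)^{\mu_i}\,b$. This is a cycle.
Since $\Lambda[y]$ is a localization of $\C[y]$, a common prime factor of
the $\tilde b_j/(1-z_j)=y_j\tilde b_j$ could only be some $1-z_i$. This
is excluded by the choice of $\mu_i$.

Suppose $b_j=\sum c_\alpha y^\alpha\ne0$, and let $v$ be the least value
of $\alpha\cdot r$ with $c_\alpha\ne0$. As $\partial b_j=0$, we may
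replace each $y_i$ by $y_i-1=z_i/(1-z_i)$. Hence
\[
\tilde b_j=\sum c_\alpha(1-z)^{\mu-\alpha}
=\sum c_\alpha z^\alpha(1-z)^{\mu-\alpha}.
\]
The first sum shows that the largest height of $\tilde b_j$ is
$\mu\cdot r-v$, and the second that the smallest is $v$. With
$\mu'=\mu-e_j$ and $r_0=0$, every monomial $y^\alpha$ of $b_j$ therefore
gives
\begin{equation}\label{weights}
d\ge r_j+\sum_{l=1}^k\omega_l\,(r_l-r_{l-1}),\qquad
\omega_l=\sum_{i\ge l}(\mu_i'-2\alpha_i).
\end{equation}

The polynomials in $y_l,\dots,y_k$ of degree at most $\mu_i'$ in $y_i$
form a finite-dimensional $\mathfrak{sl}_2$-module with raising operator
$\partial$. A homogeneous polynomial of degree $e$ has weight
$\sum_{i\ge l}\mu_i'-2e$. In any such module, a non-zero weight vector in
$\ker\partial\cap\mathrm{im}\,\partial^s$ has weight at least $s$.

Let $P$ be a non-zero homogeneous part of $b_j$, and $y^\alpha$ its
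lexicographically largest monomial, with $y_1>y_2>\cdots$. Taking leading
coefficients with respect to $y_1,\dots,y_{l-1}$ in turn, we get a
non-zero element of $\ker\partial$ of weight $\omega_l$. Thus all
$\omega_l\ge0$. If $P=\sum y_1^sP_s$, then
$(s+1)P_{s+1}=-\partial P_s$. So
$P_{\alpha_1}\in\mathrm{im}\,\partial^{\alpha_1}$, and
$\omega_2\ge\alpha_1$.

Take $j=m$. Either $\omega_2\ge1$, or $\omega_2=\alpha_1=0$ and
$\omega_1=\mu_1\ge1$. By \eqref{weights}, $d\ge r_m+r_2-r_1$ or
$d\ge r_m+r_1$. It remains to prove (I) when $\sum b_jy_j\ne0$. This
polynomial lies in $\ker\partial$ and has degree at most $\mu_i$ in
$y_i$. If its part of degree $e+1$ is non-zero, then
$\sum\mu_i\ge2(e+1)$. The parts of degree $e$ of the $b_j$ are not all
zero and their sum is zero, so one of them with $j\ge2$ is non-zero. For
this part $\omega_1=\sum\mu_i-1-2e\ge1$, and \eqref{weights} gives
$d\ge r_2+r_1$.
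\end{proof}

The next proof counts unknowns and equations, in the manner of Siegel's
lemma.

\begin{lemma}\label{short}
If there is a non-zero relation, then $H_i=H_{i+1}$ for some $i$, or for
some $i\le k-2$ the vector $(H_i,H_{i+1},H_{i+2})$ is a linear
combination of $(1,1,1)$ and $(y_i,y_{i+1},y_{i+2})$, with coefficients
meromorphic on $\Pi$.
\end{lemma}

\begin{proof}
Choose a non-zero relation $b=(b_1,\dots,b_m,0,\dots,0)$ with $m$
minimal. It is unique up to a factor, and we take its entries to be
coprime polynomials in $y$. Then $\partial b$ is a polynomial multiple of
$b$ of smaller degree, so $\partial b=0$. Let $i$ be the least index such
that $b_i\ne0$ or $y_i$ occurs in $b$. We discard the indices below $i$
and renumber, so that Lemma \ref{wide} applies. If $m=2$, or if $m=3$ and
(II) holds, we are done. We show that the remaining cases, (I) with
$m\ge3$ and (II) with $m\ge4$, cannot occur.

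Fix $R'$ with $r_m<R'<\min(R,d)$, and put
\[ U=d-R'+\sum_{j=1}^m(R'-r_j). \]
Then
\begin{equation}\label{count}
U>R'\ \text{ in case (I)},\qquad U>2(R'-r_1)\ \text{ in case (II)}.
\end{equation}
For $h\in\R$ consider pairs $(Q,c)$ of the following kind. The element
$Q\in\Lambda$ has heights in the open interval
\[ J=\big(h+R'-h_+(\tilde b),\ h-h_-(\tilde b)\big) \]
of length $d-R'$. The chain $c$ has heights in $[h,h+R']$, and $c_j=0$
for $j>m$. Let $(Q\tilde b)^\uparrow$ be the part of $Q\tilde b$ formed
by the edges whose lower end has height at least $h$. The other edges of
$Q\tilde b$ have heights below $h+R'$. Since $Q\tilde b$ is a cycle, the
boundary of
\[ b^\uparrow:=(Q\tilde b)^\uparrow+c \]
has heights in $[h,h+R']$. In case (II) we have
$\sum Q\tilde b_j/(1-z_j)=0$, so the lower ends of the edges of
$(Q\tilde b)^\uparrow$ cancel in its boundary. The boundary of
$b^\uparrow$ then has heights in $[h,h+R'-r_1]\cup[h+r_1,h+R']$.

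Restrict the monomials of $Q$ and the lower ends of the edges of $c$ to
the set $|\alpha_2|,\dots,|\alpha_k|\le L$. For an interval $I$, the
number of points of this set with height in $h+I$ has mean
$(2L+1)^{k-1}|I|/r_1$ over $h\in[0,r_1]$. So the mean number of
coefficients of $(Q,c)$ is $(2L+1)^{k-1}U/r_1$. The condition that
$b^\uparrow$ be a cycle is a homogeneous linear system. Its mean number
of equations is at most $(2L+L_0)^{k-1}/r_1$ times $R'$ in case (I), and
times $2(R'-r_1)$ in case (II), where $L_0$ depends only on $\tilde b$.
By \eqref{count}, for large $L$ and some $h$ there is a pair
$(Q,c)\ne0$ for which $b^\uparrow$ is a cycle.

The heights of $b^\uparrow$ are at least $h$, and those of the cycle
$b^\uparrow-Q\tilde b$ are at most $h+R'$. Since $\tilde b\cdot H=0$,
Lemma \ref{thin} shows that $b^\uparrow$ is a relation. By the
minimality of $m$ and by coprimality, $b^\uparrow=Q_1\tilde b$ with
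$Q_1\in\Lambda$. The heights of $Q_1$ lie to the right of $J$, those of
$Q_1-Q$ to the left of $J$, and those of $Q$ in $J$. This forces
$Q=Q_1=0$ and then $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniqueness} for even $N$]
By Lemma \ref{bases}, $R>R_*$ implies:
\begin{itemize}
\item[($*$)] For each of the lists $(r_1,\dots,r_k)$ and
$(r_1,\dots,r_i,r_i)$, $i\le k-2$, there is a non-zero cycle of width
less than $R$.
\end{itemize}
We claim that ($*$) alone, without any assumption on common zeros, has
the following consequence. For every small $\epsilon>0$ there is a
non-zero $\psi\in\PW_\epsilon$ with $\psi(D)u=0$ for $|t|<R-\epsilon$.

We use induction on $k$. By ($*$) and Lemma \ref{thin} there is a
non-zero relation, so Lemma \ref{short} applies. If $H_i=H_{i+1}$, the
claim follows from Corollary \ref{sparse} and Lemma \ref{division}. This
covers $k=2$.

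In the other case, $E_j^+=F_jH_j$ is, for $j=i,i+1,i+2$, the value at
$r_j$ of one solution of the radial eigenvalue equation, namely a
combination of $F$ and $F^-$. By \eqref{transfer} there is a meromorphic
function $B$ with
\[ E_j^+-C_{ij}E_i^+=S_{ij}B,\qquad j=i+1,\ i+2 . \]
Let $v=\dot F_i(D)u$. Since $S_{ij}\dot F_i=F_j-C_{ij}F_i$, the
distribution $S_{ij}(D)v$ vanishes on $I_j$, and its right part has
transform $S_{ij}B$. Corollary \ref{sparse} and Lemma \ref{division} give
a non-zero $\psi_1\in\PW_{\epsilon/2}$ with $\psi_1(D)v=0$ for
$|t|<R-\epsilon/2-r_i$. So $u_1=\psi_1(D)u$ is annihilated on this
interval by both $F_i(D)$ and $\dot F_i(D)$. By \eqref{transfer}, $u_1$
solves \eqref{system} for the $i+1<k$ radii $r_1,\dots,r_i,r_i+\eta$, with
$R-\epsilon/2$ in place of $R$. The width of a fixed cycle depends
continuously on the radii, so these data satisfy ($*$) for small
$\epsilon,\eta>0$. The induction hypothesis provides
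$\psi_2\in\PW_{\epsilon/2}$ for $u_1$, and $\psi=\psi_1\psi_2$ proves the
claim.

Finally, take $\epsilon<R-r_k$, and let $E$ be the transform of the right
part of $\psi(D)u$. Both $F_jE$ and $\psi E_j^+$ are the transform of the
right part of $(\psi F_j)(D)u$. Hence $H_j=E/\psi$ for all $j$.
\end{proof}

\section{Solutions on short intervals}\label{exist}

\begin{prop}\label{existence}
If $r_k<R<R_*$, then \eqref{system} has an even solution $u\in\D(\R)$
which does not vanish identically on $(-R,R)$.
\end{prop}

\begin{proof}
If $N$ is even and $R<\sigma^-(r_1,\dots,r_i,r_i)$ for some $i\le k-2$,
we pass to this list and replace $F_{i+1}$ by $\dot F_i$, and
$F^\pm_{i+1}$ by $\dot F_i^\pm$. By \eqref{transfer}, solutions of the new
system solve the old one. So we may assume that our list satisfies
$R<\sigma^+$, and $R<\sigma^-$ if $N$ is even.

Give the vertex $\alpha$ the {\em position}
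$t_\alpha=2(\alpha\cdot r-h)-R$. The edge from $\alpha-e_j$ to $\alpha$
belongs to $\Gr(h,R)$ exactly when its {\em midpoint} $t_\alpha-r_j$ lies
in $\bar I_j$. For a finite set $K$ of vertices put
$\Theta_K=\sum_{\alpha\in K}z^\alpha$. Then
\begin{equation}\label{cobound}
F_j\Theta_K=\sum_\alpha\big(1_K(\alpha)-1_K(\alpha-e_j)\big)\,
F_j^-z^\alpha .
\end{equation}
The terms correspond to the edges with exactly one end in $K$, and the
oscillating factor of $e^{i\lambda t_0}F_j^-z^\alpha$ is
$e^{i\lambda(t_\alpha-r_j)}$.

Let $K$ be the finite component from Lemma \ref{graph} a). Its vertices
have distinct positions, for otherwise $K$ would be invariant under a
non-trivial translation. One of the positions lies in $(-R,R)$, and $K$
remains a component if $R$ is slightly increased. It suffices to
construct a distribution solution for the increased $R$ which is non-zero
near that position. Indeed, mollifying and cutting off gives a solution
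$u\in\D(\R)$ for the original $R$, and the even part of $u$ or of $u'$
is as required.

{\em Odd $N$.} Put $\hat u=We^{i\lambda t_0}\Theta_K$, where the
polynomial $W\ne0$ clears the denominators of all terms of $\Theta_K$
and of \eqref{cobound}. The support of $u$ is the set of positions of
$K$. The support of $F_j(D)u$ consists of midpoints of edges leaving $K$,
and these lie outside $\bar I_j$.

{\em Even $N$.} Extend $F_j^\pm$ to $\lambda\le-C$ by
$F_j^\pm(\lambda)=F_j^\mp(-\lambda)$. Let $\chi$ be smooth, zero for
$|\lambda|\le2C$ and one for $|\lambda|\ge3C$. By Lemma \ref{symbols} and
Cauchy's estimates, all multipliers below are finite sums of terms
$e^{i\lambda s}m(\lambda)$, where $m$ is a symbol in the sense of
pseudodifferential operators. The convolution kernel of such a term is
smooth away from $t=s$.

Define $u_l$ by $\hat u_l=\chi\lambda^le^{i\lambda t_0}\Theta_K$. By
\eqref{cobound}, $F_j(D)u_l$ is smooth near $\bar I_j$. Since
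$|z^\alpha|=1$ on the real axis, no non-trivial finite combination of the
$u_l$, $l\ge l_0$, lies in the Sobolev space $H^{-l_0}$ near a position
of $K$. We will construct a bounded operator
$P\colon\bigoplus_jL^2(I_j)\to H^{-l_0}(\R)$, for some $l_0$, such that
\begin{equation}\label{param}
\big(F_j(D)Pg|_{I_j}\big)_j=g+\mathcal Kg,\qquad\mathcal K\text{ compact}.
\end{equation}
The range of $1+\mathcal K$ has finite codimension. So there are a
non-trivial combination $v$ of the $u_l$, $l\ge l_0$, and some $g$ such
that $u=v-Pg$ solves \eqref{system}. This $u$ is non-zero near the
positions of $K$.

To construct $P$, fix $j$ and $\tau\in\bar I_j$. Choose $h$ such that the
edge $\mathsf e$ from $0$ to $e_j$ has midpoint $\tau$. By Lemma
\ref{graph} b), removing $\mathsf e$ splits its component into two trees.
If one of them is finite, call it $K'$ and put $\omega=1$. Otherwise the
component is a $\zeta$-periodic line with finite trees attached, and
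$\mathsf e$ lies on this line. In that case let $K'$ be the finite piece
between $\mathsf e$ and $\zeta\mathsf e$, and put $\omega=1-\zeta$.

For large $C$, the function $\chi/\omega$ is a symbol. For distinct radii
this is Proposition \ref{indep} b). For the list $(r_1,\dots,r_i,r_i)$,
the graph $\Gr(0,R)$ contains the infinite path
$\dots,0,e_i,e_i-e_{i+1},\dots$, which is invariant under $z_i/z_{i+1}$.
Hence $\zeta=(z_i/z_{i+1})^{\pm1}$, and this tends to $-1$ by Lemma
\ref{symbols}.

In the expansion \eqref{cobound} of $F_l\Theta_{K'}$, the terms coming
from edges of $\Gr(h,R)$ add up to $\pm\delta_{lj}\,\omega F_j^-z_j$.
With the matching sign, the multiplier
$M=\pm\chi\Theta_{K'}/(\omega F_j^-z_j)$ therefore satisfies
\[
F_lM=\delta_{lj}\chi+\sum_se^{i\lambda s}m_s(\lambda),
\]
where the sum is finite, the $m_s$ are symbols, and
$\tau+s\notin\bar I_l$. Thus, for data in the $j$-th component supported
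near $\tau$, the operator $M(D)$ satisfies \eqref{param} with an error
having a smooth kernel. Finite partitions of unity on the $\bar I_j$
yield $P$.
\end{proof}

\section{Applications: Local radius theorems}\label{appl}

\begin{proof}[Proof of Theorem \ref{main2}]
a) Let $f\in\V_R$ and let $w$ be as in Section \ref{abel}. Choose
$\delta>0$ with $R-2\delta>\max(R_*,r_k)$. Let $\theta(t)$ be a test
function supported in $|t|<R-\delta$ and equal to $1$ for
$|t|\le R-2\delta$. For $x\in B_\delta$, the distribution
$\theta w(\cdot,x)$ solves \eqref{system} with $R-2\delta$ in place of
$R$, by \eqref{wave}. By Proposition \ref{uniqueness} it vanishes for
$|t|<R-2\delta$. Lemma \ref{holmgren} gives $f=0$ on $B_{R-2\delta}$, and
we let $\delta\to0$.

b) Take $f=au$ with $u$ from Proposition \ref{existence}, and use
\eqref{inter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $N=3$, the absence of common zeros means that $r_1/r_2$ is
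irrational. So a) and b) follow from Theorem \ref{main2} and \eqref{two}.
From now on let $R=r_1+r_2$.

{\em Uniqueness in c).} Let $f\in\V_R$, let $R-2\delta>r_2$, and take
$\theta$ as above. For $x\in B_\delta$, form $E_j^\pm$ from
$u=\theta w(\cdot,x)$ and put
\[ \Omega(\lambda,x)=F_2E_1^+-F_1E_2^+=F_1E_2^--F_2E_1^- . \]
The two expressions are transforms of distributions supported in
$t\ge-2\delta$ and in $t\le2\delta$. So $\Omega(\cdot,x)$ and its
derivatives in $x$ lie in $\PW_{2\delta}$. The map $u\mapsto\Omega$ is
linear, and it is zero on distributions which vanish for
$|t|<R-2\delta$. Hence $\Omega$ does not depend on $\theta$ and $\delta$.
For the same reason \eqref{wave} gives
$(\Delta+\rho^2+\lambda^2)\Omega=0$, so $\Omega$ is real analytic in $x$.

Letting $\delta\to0$, we see that each derivative
$\partial_x^\beta\Omega(\cdot,o)$ lies in $\PW_0$, i.e., is a polynomial.
If $f$ is smooth, this polynomial is the transform of a smooth function
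and thus zero. In general it equals $F_2\,\partial_x^\beta E_1^+$ at the
zeros of $F_1$, and $\partial_x^\beta E_1^+$ is polynomially bounded on
$\R$. So it is also zero if \eqref{dioph} fails. In both cases
$\Omega\equiv0$, which means $H_1=H_2$ for all $x\in B_\delta$. Lemmas
\ref{division} and \ref{holmgren} give $f=0$ as before.

{\em Existence in c).} Assume \eqref{dioph}. Volchkov's examples use
spherical harmonics of high degree, and we replace these by powers of a
Killing field. Let $\xi=\sinh^2(|x|/2)$, or $\xi=|x|^2$ in $\R^n$. There
is a complex Killing field $Y$ with $Y\xi\not\equiv0$ and $Y^2\xi=0$:
\begin{itemize}
\item In $\R^n$ take $Y=\partial_{x_1}+i\partial_{x_2}$.
\item If $q\ge2$, we have $4s(1+\xi)=(1+s+|v|^2/4)^2+|Z|^2$ in the usual
coordinates $(v,Z,s)\in\R^p\times\R^q\times\R_+$, see \cite{Rou-03}. Take
$Y=\partial_{Z_1}+i\partial_{Z_2}$.
\item If $q=1$, then $X$ is the complex unit ball, with
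$1+\xi=(1-|z|^2)^{-1}$. Take
$Y=\partial_{z_1}-\bar z_1\sum_j\bar z_j\partial_{\bar z_j}$.
\end{itemize}
Then $Y^Mg(\xi)=g^{(M)}(\xi)(Y\xi)^M$ for smooth $g$, and $Y$ commutes
with convolution by radial distributions.

Let $\lambda_1<\lambda_2<\cdots$ be the positive zeros of $F_1$, and let
$\varphi_\lambda$ denote the spherical functions of $X$. For large $M$
put $W(\lambda)=\prod_{l=0}^{M-1}(\lambda^2+(\rho+l)^2)$, or
$W(\lambda)=\lambda^{2M}$ in $\R^n$, and
\[
f_0=\sum_{m\ge1}
\frac{\lambda_m\,\varphi_{\lambda_m}}
{W(\lambda_m)\,F_1'(\lambda_m)\,F_2(\lambda_m)} .
\]
By \eqref{asym}, $\lambda_m\asymp m$ and
$|F_1'(\lambda_m)|\asymp m^{-\nu}$. Derivatives of order $l$ of
$\varphi_{\lambda_m}$ are locally $O(m^l)$. Together with \eqref{dioph}
this gives $f_0\in C^{2M-M_0}(X)$, with $M_0$ independent of $M$.

Clearly $f_0*T_1=0$. For $|x|<r_1$, we integrate
$\lambda\varphi_\lambda(x)/(WF_1)$ over large squares passing midway
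between zeros of $F_1$. By \eqref{asym} and
$|\varphi_\lambda(x)|\le e^{|x||\im\lambda|}$, the sum of all residues is
zero. The poles $\pm\lambda_m$ contribute $2(f_0*T_2)(x)$. The zeros of
$W$ contribute a polynomial in $\xi$ of degree less than $M$. This
follows from $\varphi_{i(\rho+l)}={}_2F_1(2\rho+l,-l;n/2;-\xi)$, and in
$\R^n$ from the power series of $\varphi_\lambda$. Hence
$f=Y^Mf_0\in C^{M-M_0}(X)$ satisfies $f*T_1=0$ on $X$ and $f*T_2=0$ on
$B_{r_1}=B_{R-r_2}$. So its restriction to $B_R$ lies in $\V_R$.

To see that this restriction is non-zero, let $T$ be the radial
distribution with spherical transform
$F_1(\lambda)/(\lambda^2-\lambda_1^2)$. It is supported in
$\bar B_{r_1}$, and $f*T$ is a non-zero multiple of
$Y^M\varphi_{\lambda_1}$. This real analytic function is not identically
zero, because $\varphi_{\lambda_1}$ is bounded and non-constant, hence
not a polynomial in $\xi$. Therefore $f$ cannot vanish on $B_R$.
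\end{proof}

\end{document}
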